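\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OK}{\OO_K}
\newcommand{\OL}{\OO_L}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\vol}{\mathrm{Vol}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{The smallest link orbifolds with torsion of order at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $5_2$ knot labeled $3$ is the unique smallest hyperbolic $3$--orbifold whose torsion orders are all at least $3$. We also show that a two-fold quotient of it is the unique smallest link orbifold with some torsion order at least $3$. Neither result makes any assumption on the base space. The first was conjectured by Atkinson and Futer. The second proves their conjecture on the smallest link orbifold, except in the case where every torsion order is $2$.
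\end{abstract}

\maketitle

\section{Introduction}

The volumes of hyperbolic $3$--orbifolds form a well-ordered set, so every family of such orbifolds has a smallest member. That member is known for only a few families. Gehring, Marshall, and Martin found the smallest orbifold overall \cite{gm,mm}, and Cao and Meyerhoff found the smallest cusped manifolds \cite{cm}. Gabai, Meyerhoff, and Milley proved that the smallest closed manifold is the Weeks manifold $M_W$, of volume $0.9427\ldots$ \cite{gmm,milley}. This paper treats two families in which the answer is a quotient of $M_W$.

All orbifolds below are connected and orientable, and hyperbolic ones have finite volume.

\begin{definition}
We write $X$ for the base space of a $3$--orbifold $\OO$, and $\Sigma\subset X$ for its singular locus. An edge or circle of $\Sigma$ with local group $\ZZ_n$ has \emph{torsion order}, or \emph{label}, $n$. If $\Sigma$ is a disjoint union of circles, then $\OO$ is a \emph{link orbifold}.
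\end{definition}

Let $\OK$ be the orbifold with base space $S^3$ and singular locus the $5_2$ knot, labeled $3$. A half-turn whose axis misses the knot is a symmetry of $\OK$. The quotient is a link orbifold $\OL$ with two singular circles, labeled $2$ and $3$. Both orbifolds are covered by $M_W$, and
$$\vol(\OK)=\tfrac13\vol(M_W)=0.31423\ldots,\qquad \vol(\OL)=\tfrac16\vol(M_W)=0.15711\ldots$$

\begin{conjecture}[Atkinson--Futer \cite{af,af2}]\label{conj}\hfill
\begin{enumerate}
\item $\OK$ is the unique smallest hyperbolic $3$--orbifold whose torsion orders are all at least $3$.
\item $\OL$ is the unique smallest hyperbolic link orbifold.
\end{enumerate}
\end{conjecture}

Atkinson and Futer proved that $\OK$ and $\OL$ are the smallest knot and link orbifolds with $H_1(X;\ZZ_6)=0$ \cite[Theorem 1.5]{af}. Without a hypothesis on homology mod $3$, the known estimates are not sharp. They are $0.2371$ for the family in (1) \cite[Corollary 2.6]{af2}, and $0.1185$ for link orbifolds whose order $2$ locus is null-homologous mod $2$ \cite[Theorem 1.6]{af}. For general link orbifolds, the known bound is $0.041$ \cite{gm,mm}. Recently, Futer and Shalen placed strong restrictions on the base space of any counterexample to (2) \cite{fs}.

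We prove the first part of the conjecture in full.

\begin{theorem}\label{thm:no2}
Let $\OO$ be a hyperbolic $3$--orbifold whose torsion orders are all at least $3$. Then $\vol(\OO)\geq \vol(\OK)$, with equality only for $\OO=\OK$.
\end{theorem}

In particular, if a group $G$ of odd order acts faithfully by isometries on a hyperbolic $3$--manifold $M$, then $\vol(M)\geq \vol(\OK)\,|G|$. This is the sharp form of the case $p=3$ of \cite[Theorem 1.3]{af2}.

We prove the second part whenever some label differs from $2$.

\begin{theorem}\label{thm:link}
Let $\OO$ be a hyperbolic link orbifold with at least one torsion order greater than $2$. Then $\vol(\OO)\geq\vol(\OL)$, with equality only for $\OO=\OL$.
\end{theorem}

A cusped link orbifold has volume greater than $0.5$ \cite[Lemma 2.2]{af}. A closed one whose labels are all $2$, and whose singular locus is null-homologous mod $2$, is doubly covered by a manifold. This gives the following consequence.

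\begin{corollary}
Any counterexample to Conjecture \ref{conj}(2) is closed, has all labels equal to $2$, and has $[\Sigma]\neq 0$ in $H_1(X;\ZZ_2)$.
\end{corollary}

Our method does not apply to this last case, which remains open.

Both theorems rest on a structural result. For a link orbifold $\OO$, let $\OO_\pi$ be the orbifold obtained by changing every label to $2$.

\begin{theorem}\label{thm:spherical}
Let $\OO$ be a closed hyperbolic link orbifold whose labels are $2$ or $3$, with at least one label $3$. Suppose that $\vol(\OO)<0.163$, or that all labels are $3$ and $\vol(\OO)<0.326$. Then $\OO_\pi$ is spherical.
\end{theorem}

The arguments of \cite{af,af2} lower the cone angle to $0$, and need a lower bound on the collar radius. We raise the angle from $2\pi/3$ toward $\pi$ instead, as in the proof of the orbifold theorem \cite{bp,chk}. By the Schl\"afli formula, volume decreases at a rate proportional to the length of the singular locus. We show that this length is large compared to the volume, so that a small orbifold runs out of volume before the angle reaches $\pi$. No new computer search is required.

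\subsection*{Organization}
Section \ref{sec:reduced} recalls the reduction to labels $2$ and $3$, and bounds the volume of the orbifold obtained by drilling the order $3$ locus. Section \ref{sec:length} proves two inequalities for cone-manifolds: a short singular locus has a thin collar, and a thin collar forces small volume. Section \ref{sec:deform} combines them to prove Theorem \ref{thm:spherical}.

In Section \ref{sec:seifert}, we deduce that the base space is $S^3$, $L(3,1)$, or $\RP^3$, and prove Theorem \ref{thm:no2}. One family of orbifolds in $\RP^3$ escapes the homological method of \cite{af}. Section \ref{sec:rp3} rules out this family and proves Theorem \ref{thm:link}, using a short calculation from Appendix \ref{app}.

\section{Reduced orbifolds}\label{sec:reduced}

This section collects what we need from the work of Atkinson and Futer, and adds one estimate for cusped orbifolds.

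\begin{definition}
A closed hyperbolic link orbifold is \emph{reduced} if its labels are $2$ or $3$, and the label $3$ occurs. We write $\Sigma=\Sigma_2\cup\Sigma_3$ according to the labels, and set $\QQ=\OO\setminus\Sigma_3$.
\end{definition}

The orbifold $\QQ$ and the manifold $X\setminus\Sigma$ are both hyperbolic; see \cite{kojima} and \cite[Section 2]{af}.

\begin{proposition}[{\cite[Lemma 2.2, Propositions 2.5 and 2.8]{af}, \cite[Lemma 2.3]{af2}}]\label{prop:reduce}
Let $\OO$ be a hyperbolic $3$--orbifold with some label greater than $2$, and obtain $\OO'$ by changing all such labels to $3$. Suppose that $\OO$ has no label $2$ and $\vol(\OO)<0.44$, or that $\OO$ is a link orbifold and $\vol(\OO)<0.165$. Then $\OO'$ is reduced and $\vol(\OO')\leq\vol(\OO)$, with equality only if $\OO'=\OO$.
\end{proposition}

\begin{proposition}[{\cite[Section 3]{af}}]\label{prop:null}
Let $\OO$ be reduced.
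\begin{enumerate}
\item Suppose that $\Sigma_2=\emptyset$, and that $\Sigma$ can be oriented so as to vanish in $H_1(X;\ZZ_3)$. Then $\vol(\OO)\geq\vol(\OK)$, with equality only for $\OK$.
\item Suppose that $\Sigma_2$ is non-empty and vanishes in $H_1(X;\ZZ_2)$. Then $\OO$ has a reduced double cover with no label $2$. If this cover is $\OK$, then $\OO=\OL$.
\end{enumerate}
\end{proposition}

Let $v_3=1.0149\ldots$ be the volume of a regular ideal tetrahedron.

\begin{theorem}[\cite{cm,gmm,milley}]\label{thm:cusped}
A cusped hyperbolic $3$--manifold has volume greater than $2.568$, unless it is the figure--$8$ knot complement or its sister. These two manifolds are arithmetic and have volume $2v_3$.
\end{theorem}

Thus $\vol(\QQ)\geq 2v_3$ when $\Sigma_2=\emptyset$. In general, half of this bound survives. The proof adapts the two-horoball argument of Adams \cite{adams}.

\begin{lemma}\label{lem:cusp}
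If $\OO$ is reduced, then $\vol(\QQ)\geq v_3$.
\end{lemma}

\begin{proof}
Let $E\subset X$ be the exterior of $\Sigma_3$. If $\Sigma_2$ vanishes in $H_1(E,\partial E;\ZZ_2)$, then $E$ has a double cover branched over $\Sigma_2$. This is a manifold cover of $\QQ$, and Theorem \ref{thm:cusped} applies.

Otherwise, $H_1(E,\partial E;\ZZ_2)\neq0$. So either $\QQ$ has a second cusp, or there is an epimorphism $\chi\colon\pi_1(\QQ)\to\ZZ_2$ that kills the cusp group and all torsion. Expand one cusp to be maximal, and lift it to horoballs in upper half-space, with $H_\infty$ at height $1$. Let $P$ be the lattice of translations preserving $H_\infty$, and let $gH_\infty$ be a horoball of diameter $1$. We claim that there is a horoball of diameter $1$ whose interior misses every $P$--translate of $gH_\infty$.

If $\QQ$ has a second cusp, expand its horoballs equivariantly until they touch those of the first cusp, ignoring any overlaps among themselves. One of them is then tangent to $H_\infty$, and proves the claim. If $\QQ$ has one cusp and $\chi(g)=0$, apply the same argument in the two-cusped cover given by $\ker\chi$. If $\chi(g)=1$, take $g^{-1}H_\infty$. This cannot equal $hgH_\infty$ with $h\in P$, for then $gh$ would exchange two tangent horoballs, and so have order $2$, although $\chi(gh)=1$.

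By the claim, the cusp torus contains two disjoint embedded open disks of diameter $1$. Its area is therefore at least $\sqrt3$, and the cusp has volume at least $\sqrt3/2$. Horoball packings have density at most $\sqrt3/(2v_3)$ \cite{boroczky}, so $\vol(\QQ)\geq v_3$.
\end{proof}

\section{Volume and length in cone-manifolds}\label{sec:length}

In this section, we prove the two inequalities that drive the paper. We refer to \cite{chk} for background on cone-manifolds.

Let $X$ be a closed $3$--manifold, and $\Sigma=\Sigma_2\sqcup\Sigma_3$ a link with $\Sigma_3\neq\emptyset$. Assume that the orbifold $\QQ$, with base space $X\setminus\Sigma_3$ and singular locus $\Sigma_2$ labeled $2$, is hyperbolic. Let $C$ be a hyperbolic or spherical cone structure on $(X,\Sigma)$, with angle $\alpha<\pi$ along $\Sigma_3$ and angle $\beta\leq\pi$ along $\Sigma_2$. We write
$$W=\vol(\QQ),\qquad V=\vol(C),\qquad \ell=\mathrm{length}(\Sigma_3),\qquad t=\tan(\alpha/2).$$
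The \emph{collar radius} $r$ is the supremum of the radii of standard tubes about $\Sigma_3$ that embed in $C\setminus\Sigma_2$. Finally, set
$$\psi(T)=\frac{1-T^2}{2T}+\frac{2T}{1+T}.$$
This function is decreasing on $(0,1)$, and $\psi(T)\leq \frac1{2T}+\frac{3T}2$.

The first inequality is a variant of the drilling estimate of Agol and Dunfield \cite{ast}. Like Viaggi \cite{viaggi}, we use the Yamabe invariant to make the error term additive. By Perelman's work, a closed hyperbolic $3$--manifold $Y$ has Yamabe invariant $-6\,\vol(Y)^{2/3}$ \cite{anderson,kl}. Let $g$ be any smooth metric on $Y$, and $R_-$ the negative part of its scalar curvature. By H\"older's inequality, the Yamabe constant of $g$ is at least $-\|R_-\|_{3/2}$. Hence
\begin{equation}\label{eq:yamabe}
\vol(Y)\leq\int_Y (R_-/6)^{3/2}\,dV_g .
\end{equation}

\begin{lemma}\label{lem:drill}
If $C$ is hyperbolic, then $W-V\leq \frac14\alpha\ell\,\psi(\tanh r)$. If $C$ is spherical, then $r<\pi/4$ and $W\leq \alpha\ell/(8r)$.
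\end{lemma}

\begin{proof}
Remove from $C$ the tube of radius $s<r$ about $\Sigma_3$, where $s<\pi/4$ in the spherical case. Call the result $C_s$. Its boundary consists of flat tori, of total area $A$. The sum of their principal curvatures is $2k$, where
$$(A,k)=(\tfrac12\alpha\ell\sinh 2s,\ \coth 2s)\qquad\text{or}\qquad(\tfrac12\alpha\ell\sin 2s,\ \cot 2s).$$
By Selberg's lemma, $\QQ$ has a manifold cover $N$ of some finite degree $d$. Pull back the metric of $C_s$ to the compact core of $N$. The result has cone angle $2\beta\leq2\pi$ over $\Sigma_2$.

Choose a long slope on each boundary torus of $N$. We fill it with a tube of curvature $-\lambda^2$ and radius $u/\lambda$, where $\lambda=k\tanh 2u$. The principal curvatures of the boundary of this tube also sum to $2k$. Its meridian has length $2\pi\sinh u\coth(2u)/k$, which takes all large values. So we can choose $u$, and then the complex length of the core, to make the gluing an isometry. A tube with boundary area $A_i$ contributes
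$$\lambda^3\cdot \frac{A_i\tanh u}{2\lambda}\leq \frac{k^2A_i}2$$
to the integral in \eqref{eq:yamabe}. Let $Y$ be the filled manifold.

The metric on $Y$ can be smoothed inside a set of arbitrarily small volume, with a uniform lower bound on scalar curvature. Near a gluing torus, the metric is $d\rho^2+e^{f(\rho)}h_\rho$, where each $h_\rho$ is translation invariant and has determinant $1$. Its scalar curvature is $-2f''-(f')^2-|\mathrm{II}|^2$, and the second fundamental form $\mathrm{II}$ involves only first derivatives. Since the mean curvatures agree, $f'$ is continuous. So we may smooth $f$ keeping $f''$ bounded, and smooth $h$ keeping $h'$ bounded. Near a singular circle, first interpolate to the flat cone metric with the same angle. The warping functions of the two metrics have ratios $1+O(\rho^2)$, so curvature stays bounded. Then round off the tip of the flat cone with non-negative curvature.

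As the slopes get longer, $Y$ is hyperbolic and $\vol(Y)\to dW$. In the spherical case, $R_-=0$ on $C_s$, and \eqref{eq:yamabe} gives
$$W\leq \frac{k^2A}2=\frac{\alpha\ell\cos 2s}{4\tan 2s}\leq\frac{\alpha\ell}{8s}.$$
Since $W>0$, the radius $s$ cannot approach $\pi/4$. In the hyperbolic case, we get
$$W\leq V-\frac{\alpha\ell}4(\cosh 2s-1)+\frac{k^2A}2=V+\frac{\alpha\ell}4\,\psi(\tanh s).$$
Now let $s\to r$.
\end{proof}

The second inequality uses a fact familiar from the proof of the orbifold theorem: when cone angles are at most $\pi$, Dirichlet domains lie in convex wedges.

\begin{lemma}\label{lem:prism}
Suppose that $C$ is hyperbolic, and let $\tau=\tanh r\cosh(\ell/2)$. If $(1+t^2)\tau^2<1$, then
$$V\leq\frac{\ell\, t\,\tau^2}{1-(1+t^2)\tau^2}.$$
If $C$ is spherical, then $V\leq \ell\, t\, r^2$.
\end{lemma}

\begin{proof}
The tube of radius $r$ either touches $\Sigma_2$, or touches itself at a non-singular point. In the second case, there is a geodesic $\gamma$ of length $2r$, perpendicular to $\Sigma_3$ at both ends. In the first case, let $\gamma$ run along a common perpendicular of length $r$ from $\Sigma_3$ to $\Sigma_2$, and then back. Let $S\subset\Sigma_3$ be the set of endpoints of $\gamma$, which has one or two elements.

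Suppose that $C$ is hyperbolic. Given a non-singular point $p$, choose a shortest segment from $S$ to $p$, starting at $o\in S$. Use cylindrical coordinates $(\rho,\varphi,z)$ on $\mathbb H^3$. Develop a neighborhood of $o$ into the wedge $|\varphi|\leq\alpha/2$, so that $o$ goes to the origin $\tilde o$ and $\gamma$ leaves along $\varphi=z=0$. Our segment develops to a segment from $\tilde o$ to some point $\tilde p$. Then $V$ is at most the volume of the set of these points $\tilde p$, summed over $o\in S$.

Let $\sigma\colon[0,L]\to C$ be a path from $o$ to $S$ that is either $\gamma$ or an arc of $\Sigma_3$. Let $\tilde\sigma$ be the geodesic in $\mathbb H^3$ with the same length and initial direction. We claim that
\begin{equation}\label{eq:hinge}
d(\tilde p,\tilde o)=d(p,o)\leq d(p,\sigma(L))\leq d(\tilde p,\tilde\sigma(L)).
\end{equation}
The first inequality holds by the choice of $o$. The second is the hinge comparison. Since $C$ is an Alexandrov space of curvature at least $-1$, the function $F(s)=\cosh d(p,\sigma(s))$ satisfies $F''\leq F$ weakly wherever $\sigma$ is locally geodesic. Its initial derivative is at most that of the model function. If $\sigma$ turns back at $\Sigma_2$, then every direction at the turning point makes an angle of at most $\pi/2$ with the outgoing direction, because $\beta\leq\pi$. So $F$ has a concave corner there, and $F''\leq F$ persists. This proves \eqref{eq:hinge}.

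Taking $\sigma=\gamma$, we see that $\tilde p$ lies in the half-space
$$\tanh\rho\,\cos\varphi\leq\tanh r\,\cosh z .$$
Now take for $\sigma$ the two arcs of $\Sigma_3$ from $o$ to the next point of $S$. This confines $z$ to the interval between their midpoints. As $o$ ranges over $S$, these intervals have total length at most $\ell$, and $|z|\leq \ell/2$ on each of them. The volume form is $\sinh\rho\cosh\rho\,d\rho\,d\varphi\,dz$, so
$$V\leq \ell\int_{-\alpha/2}^{\alpha/2}\frac{\tau^2\,d\varphi}{2(\cos^2\varphi-\tau^2)}\leq\frac{\ell\, t\,\tau^2}{1-(1+t^2)\tau^2}.$$

If $C$ is spherical, the same argument proves \eqref{eq:hinge} in $S^3$ whenever $L\leq\pi$. This includes $\sigma=\gamma$, which gives $\sin\rho\cos\varphi\leq\tan r\cos\rho\cos z$. In particular $|z|\leq\pi/2$, so the restriction on $z$ holds even for arcs longer than $\pi$. Therefore
\[V\leq\ell\int_{-\alpha/2}^{\alpha/2}\frac{\tan^2r\,d\varphi}{2(\cos^2\varphi+\tan^2r)}\leq \ell\,t\sin^2r.\qedhere\]
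\end{proof}

\section{Increasing the cone angle}\label{sec:deform}

Our goal here is Theorem \ref{thm:spherical}. We use three facts about closed hyperbolic cone-manifolds that are singular along a link, with angles at most $\pi$. The angles are local coordinates on the deformation space \cite{hk}. They determine the structure up to isometry \cite{kojima}. Finally, if $\beta$ is held fixed, the Schl\"afli formula reads $dV/d\alpha=-\ell/2$ \cite[Theorem 3.20]{chk}. In the spherical case, the sign in this formula is reversed.

\begin{proposition}\label{prop:barrier}
In the setting of Section \ref{sec:length}, fix $\beta$. Suppose that hyperbolic cone structures exist for all $\alpha\in[2\pi/3,\alpha_*)$, where $\alpha_*\leq\pi$.
\begin{enumerate}
\item If $n\in\{1,2\}$, $W\geq1.014\,n$, and $V(2\pi/3)<0.163\,n$, then $\alpha_*\leq3.14$.
\item If $W\geq1.284$ and $V(2\pi/3)<0.1572$, then $\alpha_*\leq2.7$.
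\end{enumerate}
\end{proposition}

\begin{proof}
In each case, we compare $V$ with a function $U$ that starts above $V$ and vanishes at the claimed bound. If the bound fails, there is a first angle $\alpha$ at which $V=U>0$. At this angle, $\ell=-2V'\leq-2U'$. We will use Lemmas \ref{lem:drill} and \ref{lem:prism} to show that $V<U$ there, which is a contradiction.

\smallskip
(1) Put $y=3.14-\alpha$ and $U=0.15\,ny^2$, so that $U(2\pi/3)>0.163\,n$. At the first contact, we have $0<y<\pi/3$, $\alpha<\pi-y$, and $\ell\leq0.6\,ny$. By Lemma \ref{lem:drill},
$$\psi(\tanh r)\geq\frac{6.76-y^2}{y(\pi-y)}>\frac{2.128+0.353y^2}{y}\geq\psi(0.235y).$$
For the middle inequality, note that $(2.128+0.353y^2)(\pi-y)+y^2$ is convex on $[0,\pi/3]$, and less than $6.69$ at both endpoints.

Thus $\tanh r<0.235y$. As $\cosh(\ell/2)\leq\cosh(\pi/5)<1.204$, we get $\tau<0.283y$. We also have $t\leq\cot(y/2)\leq2/y$ and $\cos(\alpha/2)\geq\sin(y/2)\geq0.477y$. Hence $(1+t^2)\tau^2<0.353$, and Lemma \ref{lem:prism} gives
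$$V\leq 0.6\,ny\cdot\frac{2\,(0.283)^2\,y}{0.647}<0.149\,ny^2<U.$$

\smallskip
(2) Put $y=2.7-\alpha$ and $U=0.334\,y^{3/2}$, so that $U(2\pi/3)>0.1574$. At the first contact, we have $0<y<0.606$ and $\ell\leq1.002\sqrt y$. By Lemma \ref{lem:drill},
$$\psi(\tanh r)\geq\frac{5.125-1.334y^{3/2}}{\sqrt y\,(2.7-y)}>\frac{1.894+0.396y}{\sqrt y}\geq\psi(0.264\sqrt y).$$
The middle inequality holds because
$$(1.894+0.396y)(2.7-y)+1.334y^{3/2}=5.1138-y\,(0.8248+0.396y-1.334\sqrt y),$$
where the last bracket is decreasing on $[0,0.606]$ and positive at $0.606$.

Thus $\tanh r<0.264\sqrt y$. Since $\cosh x\leq e^{x^2/2}$, we get $\tau^2<0.0697\,y\,e^{0.252y}$. Consider $J=3t+y(1+t^2)$ as a function of $y$. It satisfies $J(0)=3\tan1.35<13.37$ and $dJ/dy\leq-(1+t^2)/2\leq-2$. So $J\leq13.37\,e^{-0.149y}$, and
$$\tau^2J/y<0.0697\cdot13.37\cdot e^{0.103\cdot0.606}<1.$$
This says that $3t\tau^2/y<1-(1+t^2)\tau^2$. Lemma \ref{lem:prism} now gives $V<\ell y/3\leq U$.
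\end{proof}

The possible endings of such a deformation are known.

\begin{theorem}[Boileau--Porti {\cite[Theorem A]{bp}}]\label{thm:bp}
Let $C_j$ be closed hyperbolic cone-manifolds of a fixed topological type $(X,\Sigma)$, where $\Sigma$ is a link. Suppose that the cone angles increase and stay in a compact subset of $(0,\pi)$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item The $C_j$ converge to a hyperbolic cone structure on $(X,\Sigma)$ with the limiting angles.
\item Each $C_j$ contains a sphere meeting $\Sigma$ in three points, at which the sum of the cone angles tends to $2\pi$.
\item There are $\lambda_j\to0$ such that $\lambda_j^{-1}C_j$ converges to a Euclidean cone structure on $(X,\Sigma)$ with the limiting angles.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
Let $n=2$ if $\Sigma_2=\emptyset$, and $n=1$ otherwise. By Theorem \ref{thm:cusped} and Lemma \ref{lem:cusp}, $W\geq nv_3$. If $\Sigma_2\neq\emptyset$, lower its cone angle slightly to some $\beta\in(2\pi/3,\pi)$, keeping the volume below $0.163$. Then increase $\alpha$ from $2\pi/3$ for as long as a hyperbolic structure exists. By Proposition \ref{prop:barrier}(1), this process ends at some $\alpha_*\in(2\pi/3,\,3.14]$.

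Apply Theorem \ref{thm:bp} as $\alpha\to\alpha_*$. The first alternative would let the deformation continue. The second is impossible, because every limiting angle exceeds $2\pi/3$. So $(X,\Sigma)$ has a Euclidean cone structure with all angles less than $\pi$.

What remains is a standard step in the proof of the orbifold theorem; see also \cite{pw}. We first check that $\OO_\pi$ is irreducible. As $X\setminus\Sigma$ is hyperbolic, no sphere meets $\Sigma$ once, and a sphere meeting $\Sigma$ in zero or two points bounds a discal suborbifold. A sphere meeting $\Sigma$ three times would be non-separating. It would give a non-separating spherical or Euclidean turnover in the closed hyperbolic orbifold $\OO$, which is impossible.

By the orbifold theorem \cite{blp}, $\OO_\pi$ has a finite manifold cover $Y$, and $Y$ is irreducible by the equivariant sphere theorem \cite{bmp}. The Euclidean structure lifts to $Y$ with cone angles less than $2\pi$. Rounding off the cones gives a metric of non-negative curvature that is not flat. By the Cheeger--Gromoll splitting theorem, the universal cover of $Y$ is compact or is $S^2\times\mathbb R$, and irreducibility excludes the latter. So $\pi_1(\OO_\pi)$ is finite, and $\OO_\pi$ is spherical by \cite{blp}.
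\end{proof}

\section{Spherical link orbifolds}\label{sec:seifert}

We now list the possible base spaces, and deduce Theorem \ref{thm:no2}. The structure theory of Seifert fibered orbifolds used below can be found in \cite{bs,dunbar}.

\begin{proposition}\label{prop:base}
Let $\Sigma\subset X$ be a non-empty link with hyperbolic complement, such that the orbifold $\OO_\pi$ obtained by labeling $\Sigma$ with $2$ is spherical. Then one of the following holds.
\begin{enumerate}
\item $X=S^3$.
\item $X=L(3,1)$, and $\Sigma$ is a null-homotopic knot.
\item $X=\RP^3$, and the preimage of $\Sigma$ in $S^3$ is a two-bridge knot or link.
\end{enumerate}
\end{proposition}

\begin{proof}
A spherical link orbifold is Seifert fibered \cite{dunbar}. Its base $B$ has $\chi(B)>0$. Since $X\setminus\Sigma$ is hyperbolic, $\Sigma$ is not a union of fibers. So $B$ has mirror boundary, and its underlying surface is a disk. The fibers over $\partial B$ are intervals with endpoints on $\Sigma$. If $B$ had no corner, these intervals would sweep out an essential annulus or M\"obius band in $X\setminus\Sigma$. Hence $B$ has a corner.

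The part of $X$ over a collar of $\partial B$ is a solid torus whose meridian is a regular fiber. It meets $\Sigma$ in a cyclic chain of rational tangles, with one tangle of denominator $n_j$ for each corner of order $n_j$. If $B$ has no cone point, it follows that $X=S^3$. Otherwise, let $m_i$ be the orders of the cone points. The inequality
$$\chi(B)=1-\sum\Bigl(1-\frac1{m_i}\Bigr)-\frac12\sum\Bigl(1-\frac1{n_j}\Bigr)>0$$
allows just one cone point and one corner, of orders $(m,n)=(2,n)$ or $(3,2)$.

In that case, $X$ is a union of two solid tori, and the order of $\pi_1(X)$ divides $m$. Suppose that $X\neq S^3$. Then its universal cover is induced by the $m$--fold cyclic cover of $B$ about the cone point. So $\Sigma$ lifts to a Montesinos link with $m$ tangles, each of denominator $n$. For $m=2$, this is a two-bridge knot or link. For $(m,n)=(3,2)$, the link has three components, one over each side of the triangular base. The deck group permutes them cyclically, so $\Sigma$ is a knot that lifts to a closed curve.
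\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no2}]
Suppose that $\vol(\OO)\leq\vol(\OK)$. Then $\OO$ is not a manifold, and by Proposition \ref{prop:reduce} we may assume that it is reduced. Theorem \ref{thm:spherical} shows that $\OO_\pi$ is spherical. In each case of Proposition \ref{prop:base}, every component of $\Sigma$ vanishes in $H_1(X;\ZZ_3)$. By Proposition \ref{prop:null}(1), $\OO=\OK$.
\end{proof}

\section{Orbifolds in projective space}\label{sec:rp3}

To prove Theorem \ref{thm:link}, we must handle the case where $\Sigma_2$ is homologically non-trivial. Such orbifolds do exist, and they are quotients of symmetric two-bridge knots.

\begin{lemma}\label{lem:knot}
Let $\OO$ be reduced, with $\OO_\pi$ spherical and $[\Sigma_2]\neq0$ in $H_1(X;\ZZ_2)$. Then $\OO$ has a regular four-fold cover with base space $S^3$ and singular locus a hyperbolic two-bridge knot $K=K(p/q)$, labeled $3$. Either $K=7_4$ or $p\geq21$. Furthermore, $\vol(\QQ)\geq1.284$.
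\end{lemma}

\begin{proof}
By Proposition \ref{prop:base}, $X=\RP^3$ and $\Sigma$ lifts to a two-bridge link. This link has at most two components, so the preimages $\widetilde\Sigma_2$ and $\widetilde\Sigma_3$ are connected. They are unknotted. Their linking number is odd, since both cover essential curves in $\RP^3$.

The double cover of $S^3$ branched along $\widetilde\Sigma_2$ is therefore $S^3$, and $\widetilde\Sigma_3$ lifts to a knot $K$. Each ball of the bridge decomposition lifts to a ball containing two trivial arcs of $K$, so $K$ is two-bridge. The composite map $S^3\to X$ is the universal cover of the orbifold $(X,\Sigma_2)$. Its deck group has order $4$ and acts freely on $K$, so it is cyclic. The complement of $K$ covers $\QQ$, and is thus hyperbolic.

The orientation-preserving symmetry group of a hyperbolic two-bridge knot $K(p/q)$ is $\ZZ_2\times\ZZ_2$, unless $q^2\equiv1 \pmod p$ \cite{sakuma}. So this congruence holds for $K$. Also, $p$ is odd, and $q\not\equiv\pm1$ because $K$ is not a torus knot. Hence $p$ is not a prime power. This leaves $p\geq21$, or $p=15$ and $q\equiv\pm4$, which is the knot $7_4$.

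Finally, $\Sigma_2$ is homologous to $\Sigma_3$ mod $2$. As in Lemma \ref{lem:cusp}, it follows that $\QQ$ is doubly covered by a manifold $M$. This manifold is commensurable with $S^3\setminus K$. It is not arithmetic, since the figure--$8$ is the only arithmetic knot \cite{reid}. By Theorem \ref{thm:cusped}, $\vol(M)>2.568$.
\end{proof}

For every hyperbolic two-bridge knot $K$, there is an angle $\alpha_0\in[2\pi/3,\pi)$ with the following property \cite{porti,pw}. The cone-manifold $K(\alpha)$, with angle $\alpha$ along $K$, is hyperbolic for $\alpha<\alpha_0$, Euclidean for $\alpha=\alpha_0$, and spherical for $\alpha_0<\alpha\leq\pi$. Each angle admits only one of these geometries. The spherical structures, like the hyperbolic ones, are unique and vary smoothly \cite{weiss}. We bound $\alpha_0$ from below by working on the spherical side.

\begin{lemma}\label{lem:angle}
If $K=K(p/q)$ is a hyperbolic two-bridge knot with $p\geq21$ and $\vol(S^3\setminus K)\geq5.136$, then $\alpha_0>2.7$.
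\end{lemma}

\begin{proof}
Suppose instead that $K(\alpha)$ is spherical for all $\alpha\in(2.7,\pi]$. Let $V$ be its volume and $\ell$ the length of $K$, so that $V'=\ell/2$.

The orbifold $K(\pi)$ has dihedral fundamental group of order $2p$. So $V(\pi)=\pi^2/p$. In the universal cover, $K$ lifts to $p$ circles, each of which maps homeomorphically. Pull back the metric of $K(\alpha)$ to this cover, and fix one of the circles. It has length $\ell$ and cone angle $2\alpha\leq 2\pi$. Every point is joined to it by a shortest perpendicular, whose length is at most the focal distance $\pi/2$. Hence
$$2pV\leq 2\alpha\ell\int_0^{\pi/2}\sin\rho\cos\rho\,d\rho=\alpha\ell .$$
Thus $(\log V)'\geq p/\alpha$, and
$$V(2.9)\leq\frac{\pi^2}{p}\Bigl(\frac{2.9}\pi\Bigr)^{p}\leq\frac{\pi^2}{21}\Bigl(\frac{2.9}\pi\Bigr)^{21}<0.088.$$

On the other hand, Lemmas \ref{lem:drill} and \ref{lem:prism} apply to $K(\alpha)$, with $\Sigma_2=\emptyset$ and $W\geq5.136$. Together, they give $V\leq t\alpha^2\ell^3/(64W^2)$. Therefore
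$$\bigl(V^{2/3}\bigr)'=\frac{\ell}{3V^{1/3}}\geq\frac43\Bigl(\frac{W^2}{t\alpha^2}\Bigr)^{1/3}.$$
We have $t\alpha^2<45.5$ for $\alpha\leq2.8$, and $t\alpha^2<69.3$ for $\alpha\leq2.9$. So the right side exceeds $1.11$ on $(2.7,2.8]$, and exceeds $0.96$ on $[2.8,2.9]$. Integrating gives $V(2.9)>0.207^{3/2}>0.094$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Suppose that $\vol(\OO)\leq\vol(\OL)$. By Proposition \ref{prop:reduce}, we may assume that $\OO$ is reduced. By Theorem \ref{thm:no2}, $\Sigma_2\neq\emptyset$. If $\Sigma_2$ vanishes in $H_1(X;\ZZ_2)$, then Proposition \ref{prop:null}(2) provides a double cover with no label $2$ and with volume at most $\vol(\OK)$. By Theorem \ref{thm:no2}, this cover is $\OK$. Hence $\OO=\OL$.

Suppose that $\Sigma_2$ does not vanish. By Theorem \ref{thm:spherical}, $\OO_\pi$ is spherical, so Lemma \ref{lem:knot} provides a knot $K$ with $\vol(S^3\setminus K)=4\,\vol(\QQ)\geq5.136$. Its Euclidean angle satisfies $\alpha_0>2.7$. This is Lemma \ref{lem:angle} when $p\geq21$, and Lemma \ref{lem:74} when $K=7_4$.

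The deck group of $K(2\pi/3)\to\OO$ continues to act isometrically on $K(\alpha)$ for all $\alpha\in[2\pi/3,\alpha_0)$. Indeed, the set of angles where it acts is closed, because isometries pass to limits. The set is open, because the quotient can be deformed \cite{hk}, and the deformed structure lifts to $K(\alpha)$ by uniqueness \cite{kojima}. The quotients are hyperbolic cone structures on $(X,\Sigma)$ with $\beta=\pi$. Since $\vol(\QQ)\geq1.284$ and $\vol(\OO)<0.1572$, Proposition \ref{prop:barrier}(2) gives $\alpha_0\leq2.7$. This is a contradiction.
\end{proof}

\appendix

\section{The knot $7_4$}\label{app}

The estimate of Lemma \ref{lem:angle} is too weak when $p=15$. Here we treat that knot directly, using its character variety.

\begin{lemma}\label{lem:74}
For $K=7_4$, we have $\alpha_0>2.7$.
\end{lemma}

\begin{proof}
The knot group is $\langle a,b\mid aw^{-2}=w^{-2}b\rangle$, where $a$ and $b$ are meridians and $w=(b^{-1}a)^2(ba^{-1})^2$. Consider a non-abelian representation to $SL(2,\mathbb C)$ in which $\operatorname{tr}^2a=c+2$, and put $v=\operatorname{tr}(ab^{-1})$. The Riley polynomial of $7_4$ factors \cite{mpl,tran}, and gives the equation
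$$\bigl(v^3-cv^2-1\bigr)\,\bigl(1+(v-c)v(v-1)(v-2)\bigr)=0.$$
For the holonomy of $K(\alpha)$ with $2\pi/3\leq\alpha<\alpha_0$, we have $c=2\cos\alpha\leq-1$.

The quartic factor equals $(v^2-v-1)^2-(c+1)v(v-1)(v-2)$. If $c<-1$, it is negative at $v=(1\pm\sqrt5)/2$ and positive at $v=0$. So its roots are all real whenever $c\leq-1$. The cubic factor has discriminant $-4c^3-27$, which is negative for $c\geq2\cos2.7=-1.808\ldots$. So its two non-real roots stay a definite distance from $\mathbb R$ while $\alpha\in[2\pi/3,\,2.7]$.

Since $K$ is not the figure--$8$ knot, $K(2\pi/3)$ is a closed hyperbolic orbifold \cite{bp}. Its traces are not all real, so $v$ starts as a non-real root of the cubic. Suppose that $\alpha_0\leq2.7$. By continuity, $v$ remains such a root, and stays away from $\mathbb R$ as $\alpha\to\alpha_0$. But only the third alternative of Theorem \ref{thm:bp} can hold in this limit. Thus, along a subsequence, the holonomies converge to a representation that fixes a point of $\mathbb H^3$. Such a representation has real traces, a contradiction.
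\end{proof}

\end{document}
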